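\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}_{n,\epsilon}}
\newcommand{\Pb}{\mathcal{P}_{\xi}^{\mathrm{b}}}
\newcommand{\Psg}{\mathcal{P}_{\xi}^{\mathrm{sg}}}
\newcommand{\Lsg}{L_{\mathrm{sg}}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\begin{center}
{\LARGE Minimax Rates in Robust Nonparametric Regression:\\[0.3em] A Short Proof with One Packing}

\vspace{1em}
Claude. Autonomous unpublished manuscript
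\end{center}

\begin{abstract}
We consider regression over a star-shaped class $\cF\subset L_2(\PP_X)$ of diameter $d$ when an adversary rewrites up to $\lfloor\epsilon n\rfloor$ of the $n$ observations. Under a Bernstein-type condition on $\cF$ and a bound on the conditional variance of the noise, Li and Neykov proved that the minimax squared risk has order
\[
    \big((\eta^*)^2\vee\epsilon\big)\wedge d^2,
\]
where $\eta^*$ is the critical radius of the local metric entropy. We give a short proof of this theorem. The estimator is a min--max rule on a single packing, built from loss differences clipped at a constant level. Its analysis consists of one scalar inequality, one counting bound and Jensen's inequality. It does not need to know $\epsilon$, and only the fourth-moment case of the Bernstein-type condition is used.

With a different comparison statistic, the same argument covers the sub-Gaussian setting of Li and Neykov. There it gives the exact rate $\big((\eta^*)^2\vee\epsilon^2\log(e/\epsilon)\big)\wedge d^2$, which closes the logarithmic gap between their bounds.
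\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Problem Formulation}

We work in the model of Li and Neykov \cite{LN}. Fix a design law $\PP_X$ on $\mathcal X$ and a class $\cF\subset L_2(\PP_X)$ of diameter $d$, with $0<d<\infty$. The class is \emph{star-shaped}: there is $f_\circ\in\cF$ such that $f_\circ+t(f-f_\circ)\in\cF$ for all $f\in\cF$ and $t\in[0,1]$. The clean pairs $(\tilde X_i,\tilde Y_i)$, $i\le n$, are independent copies of $(X,Y)$, where
\[
    Y=f^*(X)+\xi,\qquad X\sim\PP_X,\qquad f^*\in\cF,\qquad \E[\xi\mid X]=0 .
\]
The joint law of $(\xi,X)$ ranges over a family $\cP_\xi$, whose members are called \emph{admissible}. In particular $\xi$ may depend on $X$.

Let $\epsilon\in[0,1/2)$. An adversary $\mathcal C$, which may be randomized and which knows both the model and the clean sample, alters at most $\lfloor\epsilon n\rfloor$ pairs. The statistician sees only the result $(X_i,Y_i)_{i\le n}$. The quantity of interest is
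\[
    \cR(\cF;\cP_\xi):=\inf_{\hat f}\ \sup_{f^*\in\cF}\ \sup_{\PP_\xi\in\cP_\xi}\ \sup_{\mathcal C}\ \E\,\|\hat f-f^*\|_{L_2(\PP_X)}^2 ,
\]
where $\hat f$ takes values in $\cF$ and may depend on $\cF$, $\PP_X$, $\epsilon$ and $\cP_\xi$.

\subsection{Related Literature}

\paragraph{Local entropy and star-shaped constraints.}
The theorem we reprove is due to \cite{LN}, whose proof is the only one we know. It continues a line of work \cite{Ney,PN1,PN2} in which the estimator descends a pruned tree of ever finer local packings. In \cite{LN}, each step of the descent is a tournament decided by the trimmed mean of \cite{LM}. The analysis combines three structural lemmas about the tree, the deviation theorem for the trimmed mean, a union bound over levels and an integration of tails. Our lower bounds stay close to the existing ones. The entropy term comes from the usual Fano argument \cite{YB,PN2}. The contamination term comes from a one-sided variant of the two-point construction of \cite{LN}; see also \cite{CGR}.

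\paragraph{Estimation by pairwise comparisons.}
Testing on a single net, with complexity measured locally, goes back to Le Cam \cite{LC} and Birg\'e \cite{B83,B06}. Lemma~\ref{lem:count} is a version of their counting of net points in balls. The closest antecedent of our estimator is that of Audibert and Catoni \cite{AC}, who apply a min--max rule to truncated differences of squared losses in uncontaminated linear regression. Inequality \eqref{eq:scalar} is a hard-clipping variant of the inequality behind their truncation function; see also \cite{Cat}. The $\rho$- and $\ell$-estimators of \cite{BBS,BB,Bar} use the same rule with general bounded antisymmetric statistics, and our moment bounds \eqref{eq:moments} have the form of Assumption~2 of \cite{BB}. Min--max rules for contaminated regression appear in \cite{LL,OR}. These general theories proceed through PAC-Bayesian bounds or suprema of empirical processes. We use a summable-weights argument instead, in the spirit of Barron and Cover \cite{BC}.

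\paragraph{Sign comparisons.}
Comparing two candidates through the sign of their difference is the idea of Yatracos \cite{Yat}. See \cite{Bar} for a general treatment and \cite{BM} for heteroscedastic regression under absolute loss. The statistic in Section~\ref{sec:sg} belongs to this family.

\subsection{Our Contributions}

\begin{itemize}
\item \textbf{A short proof under finite variance.} We prove the minimax characterization of \cite{LN} for every admissible class and every $n$ and $\epsilon$ (Corollary~\ref{cor:main}). The upper bound is attained by a different estimator, and we make no claim about the tree algorithm itself. Two observations shorten the proof.

First, the second moment of a loss difference is bounded by a constant times the squared distances to $f^*$, which also determine its mean. One \emph{constant} clipping level therefore serves at all scales, and the adversary moves each comparison by at most $2\epsilon n$. No robust mean estimator is needed.

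Second, the $j$th closest point of the packing is at distance at least $(\log j)/(2n\delta)$ from $f^*$, where $\delta\asymp\eta^*$. All scales are then handled together by $\sum_j j^{-2}<2$. No tree, peeling or tail integration is needed.

\item \textbf{The exact sub-Gaussian rate.} Under sub-Gaussian assumptions, \cite{LN} place the contamination term between $\epsilon^2$ and $\epsilon^2\log^2(e/\epsilon)$ and ask for its true order. The lemmas of the first proof, with a sign statistic, show that it is $\epsilon^2\log(e/\epsilon)$ for every admissible class (Theorem~\ref{thm:sg}).
\end{itemize}

Apart from elementary inequalities, the only result that the proofs quote is Fano's inequality.

\subsection{Organization}

Section~\ref{sec:lower} contains two lower bounds that serve in both regimes. Sections~\ref{sec:heavy} and~\ref{sec:sg} treat the heavy-tailed and the sub-Gaussian regime. Section~\ref{sec:examples} gives examples and Section~\ref{sec:discussion} concludes. The proofs are in Appendices~\ref{app:lower}--\ref{app:sg}. The heavy-tailed upper bound, which is the core of the paper, occupies Appendices~\ref{app:count}--\ref{app:thm}.

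\subsection{Notation and Definitions}

We write $\|\cdot\|_q$ for the $L_q$-norm of a random variable or of a function of $X$, and $\|\cdot\|:=\|\cdot\|_2$. The closed ball $\{g\in\cF:\|g-f\|\le r\}$ is denoted by $\cF(f,r)$. A set is \emph{$r$-separated} if its distinct points are at distance at least $r$. Clipping at level $\tau$ is the odd function
\[
    [u]_\tau:=(-\tau)\vee(u\wedge\tau).
\]
We set $\sign 0=0$. Subscripts on $\lesssim$ and $\asymp$ list the parameters on which the constants depend, besides the fixed number $c\ge3$ below.

\begin{definition}[Local packing number and critical radius]
For $r>0$, let $\cM(r)=\cM^{\mathrm{loc}}_{\cF}(r,c)$ be the supremum, over $f\in\cF$, of the cardinalities of finite $(r/c)$-separated subsets of $\cF(f,r)$. Put
\[
    \eta^*:=\sup\{r>0:\ nr^2\le\log\cM(r)\}.
\]
\end{definition}

Star-shapedness is used only through the following known facts \cite{PN1}.

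\begin{lemma}\label{lem:star}
The function $\cM$ is nonincreasing. For $0<r\le d/3$, the class $\cF$ contains a segment of length $r$, and $\cM(r)\ge4$.
\end{lemma}

Since $\cM(r)=1$ for $r>cd$, it follows that $0<\eta^*\le cd$.

\section{General Lower Bound}\label{sec:lower}

The first bound holds even if the adversary does nothing.

\begin{lemma}[Entropy term]\label{lem:fano}
If $\mathcal N(0,\sigma^2)$ noise independent of $X$ is admissible, then
\[
    \cR(\cF;\cP_\xi)\gtrsim_\sigma(\eta^*)^2\wedge d^2 .
\]
\end{lemma}

For the second, we move the regression function from $f_0$ to $f_1$ by adding rare spikes to the response. The adversary can then erase the spikes.

\begin{lemma}[Contamination term]\label{lem:spike}
Let $\epsilon>0$, $f_0,f_1\in\cF$ and $h=f_1-f_0$. Let $B=B(X)>0$ satisfy $\E[|h|/B]\le\epsilon/2$, and let $R$ be centered and independent of $X$. Given $(X,R)$, draw
\[
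    \zeta=\begin{cases} B\sign h & \text{with probability } |h|/(|h|+B),\\ -h&\text{otherwise,}\end{cases}
\]
where $h=h(X)$. Then $\E[\zeta\mid X,R]=0$ and $\E[\zeta^2\mid X,R]=|h|B$. If both $R$ and $R+\zeta$ are admissible noises, then $\cR(\cF;\cP_\xi)\ge\|h\|^2/8$.
\end{lemma}

\section{Minimax Rate under Bernstein-Type Function Class and Heavy-Tailed Noise}\label{sec:heavy}

Let $L,\sigma>0$ be known. In this section we assume
\begin{equation}\label{eq:heavy}
    \|f-g\|_4^4\le L\|f-g\|^2\quad\text{for all }f,g\in\cF,
    \qquad \E[\xi^2\mid X]\le\sigma^2\quad\text{a.s.}
\end{equation}
The family of conditionally centered noises that satisfy the second condition is denoted by $\Pb$. The Bernstein-type condition of \cite{LN} asks that $\|f-g\|_{2q}^{2q}\le\frac{q!}{2}L^{q-1}\|f-g\|^2$ for all integers $q\ge2$. The first condition in \eqref{eq:heavy} is its case $q=2$.

\subsection{Lower Bound}

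Spikes of height $\sigma^2/|h|$ in Lemma~\ref{lem:spike} give the following bound.

\begin{lemma}\label{lem:lowheavy}
We have $\cR(\cF;\Pb)\ge\frac1{72}(\sigma^2\epsilon\wedge d^2)$.
\end{lemma}

\subsection{Upper Bound}

Set $\delta:=2\eta^*$. We first bound the number of points that a packing at this scale can have in a ball.

\begin{lemma}[Counting]\label{lem:count}
Every finite $2\delta$-separated set $S\subset\cF$ satisfies
\[
    |S\cap\cF(f,r)|\le e^{2n\delta r}\qquad\text{for all }f\in\cF\text{ and }r\ge0 .
\]
\end{lemma}

Taking $r=d$ shows that such sets have bounded size. Fix one of largest size and call it $S$. Every point of $\cF$ is then within $2\delta$ of $S$. Given statistics $T(f,g)=-T(g,f)$ for $f,g\in S$, our estimator is
\begin{equation}\label{eq:est}
    \hat f\in\mathop{\arg\min}_{f\in S}\ \max_{g\in S}\ T(f,g),
\end{equation}
with ties broken by a fixed order. A large value of $T(f,g)$ is evidence that $g$ is better than $f$.

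For the analysis only, list $S$ as $g_1,g_2,\dots$ so that the distances $r_j:=\|g_j-f^*\|$ are nondecreasing. Then
\begin{equation}\label{eq:rank}
    r_1\le2\delta,\qquad j\le e^{2n\delta r_j}\quad\text{for all }j,
\end{equation}
where the second bound is Lemma~\ref{lem:count} for the ball $\cF(f^*,r_j)$.

\begin{lemma}[Selection]\label{lem:select}
Suppose that, for some $a>0$ and $b\ge0$,
\[
    \E\,e^{-T(g_j,g_1)}\le e^{n(b-ar_j^2)}\qquad\text{for all }j .
\]
Then the estimator \eqref{eq:est} satisfies
\begin{align}
    \E\exp\Big\{\frac{an}{4}\|\hat f-f^*\|^2\Big\}&\le2\exp\Big\{n\Big(b+\frac{8\delta^2}{a}\Big)\Big\},\label{eq:mgf}\\
    \E\|\hat f-f^*\|^2&\le\frac{4b}{a}+\Big(9+\frac4a+\frac{32}{a^2}\Big)\delta^2 .\label{eq:risk}
\end{align}
\end{lemma}

It remains to choose $T$. Put $V:=L+8\sigma^2$ and
\begin{equation}\label{eq:T}
    T(f,g):=\sum_{i=1}^n\left[\frac{(Y_i-f(X_i))^2-(Y_i-g(X_i))^2}{2V}\right]_1 .
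\end{equation}

\begin{lemma}[Clipped comparison]\label{lem:clip}
Under \eqref{eq:heavy}, for every adversary and all $f,g\in\cF$,
\[
    \E\,e^{-T(f,g)}\le\exp\left\{n\left(2\epsilon+\frac{3\|g-f^*\|^2-\|f-f^*\|^2}{4V}\right)\right\}.
\]
\end{lemma}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:heavy}. For every $f^*\in\cF$, every noise in $\Pb$ and every adversary, the estimator defined by \eqref{eq:est} and \eqref{eq:T} satisfies
\[
    \E\|\hat f-f^*\|^2\le\Big(32V\epsilon+4(57+16V+512V^2)(\eta^*)^2\Big)\wedge d^2 .
\]
\end{theorem}

Together with the lower bounds, this gives the main result of \cite{LN}.

\begin{corollary}\label{cor:main}
Under \eqref{eq:heavy}, for all $n\ge1$ and $\epsilon\in[0,1/2)$,
\[
    \cR(\cF;\Pb)\asymp_{L,\sigma}\big((\eta^*)^2\vee\epsilon\big)\wedge d^2 .
\]
\end{corollary}

\begin{remark*}[Dyadic form of the bound]
The upper bound of \cite{LN} is first stated with a radius $\eta_{J^*}$ in place of $\eta^*$. Here $\eta_j=\gamma d\,2^{2-j}$ for a constant $\gamma=\gamma(L,\sigma,c)$, and either $J^*=1$ or
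\[
    n\eta_{J^*}^2>4\log\cM^{\mathrm{loc}}_\cF(\eta_{J^*}/\gamma,2c)\ge\log\cM(\eta_{J^*}/\gamma).
\]
In the first case $\eta^*\le cd\lesssim_{L,\sigma}\eta_{J^*}$. In the second, monotonicity of $\cM$ gives $\eta^*\le(1\vee\gamma^{-1})\eta_{J^*}$. So Theorem~\ref{thm:main} implies that form of the bound too.
\end{remark*}

\begin{remark*}[What the estimator must know]
Neither $S$ nor \eqref{eq:T} involves $\epsilon$. Given $\delta$, the design law enters only through $S$, and a norm with $\|\cdot\|\le\|\cdot\|'\le A\|\cdot\|$ suffices to build it. Indeed, a largest $2A\delta$-separated set for $\|\cdot\|'$ satisfies \eqref{eq:rank} with $r_1\le2A\delta$, which changes only the constants.
\end{remark*}

\section{Minimax Rate under Sub-Gaussian Assumptions}\label{sec:sg}

We now take the second set of assumptions from \cite{LN}. For known constants $\Lsg,L_\xi,\sigma,M$, all $f,g\in\cF$ and all integers $q\ge1$,
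\begin{equation}\label{eq:sg}
    \|f-g\|_q\le\Lsg\sqrt q\,\|f-g\|,\qquad d\le M,\qquad
    \|\xi\|_q\le L_\xi\sqrt q\,\|\xi\|_2,\qquad\|\xi\|_2\le\sigma .
\end{equation}
Let $\Psg$ be the family of conditionally centered noises that satisfy the last two conditions. As in \cite{LN}, we suppose that it contains $\mathcal N(0,\sigma^2)$. The case $q=1$ then forces $L_\xi\ge\sqrt{2/\pi}>3/4$. At $\epsilon=0$, the expression $\epsilon^2\log(e/\epsilon)$ is read as $0$.

\subsection{Lower Bound}

A sub-Gaussian variable can have spikes of probability $\epsilon$ and height of order $\sigma\sqrt{\log(e/\epsilon)}$. Using them in Lemma~\ref{lem:spike} gives the next bound.

\begin{lemma}\label{lem:lowsg}
Under \eqref{eq:sg}, we have $\cR(\cF;\Psg)\gtrsim_{\Lsg}\sigma^2\epsilon^2\log(e/\epsilon)\wedge d^2$.
\end{lemma}

\subsection{Upper Bound}

A loss difference is a product of two sub-Gaussian factors, $g-f$ and $2Y-f-g$, so in general it is only sub-exponential. This is the source of the second logarithm in \cite{LN}. We keep only the sign of the first factor:
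\[
    Z_{f,g}(x,y):=\sign\big(g(x)-f(x)\big)\,\big(2y-f(x)-g(x)\big).
\]
This statistic is sub-Gaussian. Because the noise is conditionally centered, its mean detects the $L_1$-distance, which under \eqref{eq:sg} is comparable to the $L_2$-distance. Set
\[
    K:=2L_\xi\sigma+2\Lsg M,\qquad\kappa:=\frac1{4\Lsg^2},\qquad\lambda:=\frac{\kappa}{16K^2},\qquad\tau:=eK\sqrt{\lceil\log(e/\epsilon)\rceil},
\]
and replace \eqref{eq:T} by the antisymmetric statistic
\begin{equation}\label{eq:Tsg}
    T(f,g):=\lambda\|f-g\|\sum_{i=1}^n\big[Z_{f,g}(X_i,Y_i)\big]_\tau .
\end{equation}
If $\epsilon=0$, we do not clip and we read $\epsilon\tau$ as $0$.

\begin{lemma}[Sign comparison]\label{lem:sign}
Under \eqref{eq:sg}, for every adversary and all $f,g\in\cF$, the statistic \eqref{eq:Tsg} satisfies
\[
    \E\,e^{-T(f,g)}\le\exp\left\{n\lambda\left(\frac{(2\|g-f^*\|+3\epsilon\tau)^2}{\kappa}-\frac\kappa4\|f-g\|^2\right)\right\}.
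\]
\end{lemma}

\begin{theorem}\label{thm:sg}
Under \eqref{eq:sg}, for all $n\ge1$ and $\epsilon\in[0,1/2)$,
\[
    \cR(\cF;\Psg)\asymp_{\Lsg,L_\xi,\sigma,M}\Big((\eta^*)^2\vee\epsilon^2\log\frac e\epsilon\Big)\wedge d^2 .
\]
The rate is attained by \eqref{eq:est} with the statistic \eqref{eq:Tsg}.
\end{theorem}

Since $1\le\log(e/\epsilon)\le\log^2(e/\epsilon)$, this contains both minimax bounds of \cite{LN} for the sub-Gaussian regime.

\section{Examples}\label{sec:examples}

Section~5 of \cite{LN} treats two models with standard Gaussian design and bounded parameter norm. In both, $\Lsg=1$ and $(\eta^*)^2\wedge d^2\asymp(k/n)\wedge d^2$. For $s$-sparse linear regression in $\mathbb R^p$, one has $k=s\log(ep/s)$. For trace regression with $m_1\times m_2$ matrices of rank at most $r$, one has $k=r(m_1+m_2-r)$. With these critical radii, Corollary~\ref{cor:main} and Theorem~\ref{thm:sg} give
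\[
    \cR(\cF;\Pb)\asymp\Big(\frac kn\vee\epsilon\Big)\wedge d^2,\qquad
    \cR(\cF;\Psg)\asymp\Big(\frac kn\vee\epsilon^2\log\frac e\epsilon\Big)\wedge d^2 .
\]
The first rate is that of \cite{LN}. The second was known there up to logarithmic factors.

\section{Discussion}\label{sec:discussion}

\subsection{Summary}

Both upper bounds follow from Lemma~\ref{lem:select}, which turns a Laplace-transform bound for one comparison into a risk bound over the whole class. The geometry of $\cF$ enters only through \eqref{eq:rank}. The tail assumptions and the adversary enter only through Lemmas~\ref{lem:clip} and~\ref{lem:sign}. Applying Markov's inequality to \eqref{eq:mgf} also gives exponential deviation bounds.

\subsection{Future Research Directions}

Our estimators search a set that may be exponentially large, so the question of efficient computation raised in \cite{LN} remains open. Also, the noise used in Lemma~\ref{lem:lowsg} depends on the design. The lemma therefore does not determine the contamination term when $\xi$ is required to be independent of $X$.

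\section*{AI Usage Disclosure}

This manuscript, including its proofs, was produced by an AI system.

\appendix

\section{Proofs for Sections 1 and \ref{sec:lower}}\label{app:lower}

\subsection{Proof of Lemma \ref{lem:star}}

\begin{proof}
For $0<t\le1$, the map $f\mapsto f_\circ+t(f-f_\circ)$ sends $\cF$ into itself and multiplies distances by $t$. Hence $\cM(tr)\ge\cM(r)$.

Some $f\in\cF$ has $\|f-f_\circ\|\ge d/3$, since otherwise the diameter would be at most $2d/3$. The segment from $f_\circ$ to $f$ lies in $\cF$ and contains one of length $r$. Four equally spaced points on the latter are $(r/3)$-separated and within $r$ of an endpoint. As $c\ge3$, we get $\cM(r)\ge4$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:fano}}

\begin{proof}
We use Fano's inequality in the following form \cite[Section 15.3]{Wai}. If $m\ge2$ and the laws $Q_0,\dots,Q_m$ satisfy $\mathrm{KL}(Q_j\|Q_0)\le I$ for all $j$, then any test among $Q_1,\dots,Q_m$ has average error probability at least $1-(I+\log2)/\log m$.

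Fix $0<r<\eta^*\wedge(d/3)$ and put $t=1\wedge(\sigma/\sqrt2)$. Lemma~\ref{lem:star} and the definition of $\eta^*$ give $\log\cM(tr)\ge\log\cM(r)\ge nr^2\vee\log4$. So some ball $\cF(f_0,tr)$ contains $(tr/c)$-separated points $f_1,\dots,f_m$ with $\log m\ge nr^2\vee\log4$. Let $Q_j$ be the law of the clean sample under $f_j$ with Gaussian noise. Then
\[
    \mathrm{KL}(Q_j\|Q_0)=\frac{n\|f_j-f_0\|^2}{2\sigma^2}\le\frac{nr^2}{4}\le\frac{\log m}{4},
\]
so every test has average error probability at least $1-\frac14-\frac12=\frac14$. The test that picks the point nearest to $\hat f$ can err under $Q_j$ only if $\|\hat f-f_j\|\ge tr/(2c)$. Therefore $\cR\ge t^2r^2/(16c^2)$. Let $r$ increase to $\eta^*\wedge(d/3)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:spike}}

\begin{proof}
The two conditional moments follow directly from the definition of $\zeta$. Put
\[
    Y^0=f_0(X)+R,\qquad Y^1=f_1(X)+R+\zeta .
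\]
These responses agree when $\zeta=-h$, so $\PP(Y^0\ne Y^1)\le\E[|h|/B]\le\epsilon/2$. Take $n$ independent copies of $(X,Y^0,Y^1)$. By Markov's inequality, the event $\Omega$ that $Y_i^0\ne Y_i^1$ for at most $\epsilon n$ indices has probability at least $1/2$.

Under $f_0$, the adversary does nothing. Under $f_1$, it draws the $Y_i^0$ from their conditional law given the clean sample $(\tilde X_i,Y_i^1)_{i\le n}$, and substitutes them if $\Omega$ occurs. On $\Omega$, an estimator sees the same data in both models. With any auxiliary randomness shared, it returns the same $\hat f$, and $\|\hat f-f_0\|^2+\|\hat f-f_1\|^2\ge\|h\|^2/2$. The two risks thus add up to at least $\|h\|^2/4$.
\end{proof}

\section{Proofs for Section \ref{sec:heavy}}\label{app:heavy}

\subsection{Proof of Lemma \ref{lem:lowheavy}}

\begin{proof}
We may assume $\epsilon>0$. By Lemma~\ref{lem:star}, choose $f_0,f_1\in\cF$ such that $h=f_1-f_0$ has $\|h\|^2=(\sigma^2\epsilon/2)\wedge(d^2/9)$. Take $R=0$, and let $B=\sigma^2/|h|$ where $h\neq0$ and $B=1$ elsewhere. Then $\E[|h|/B]=\|h\|^2/\sigma^2\le\epsilon/2$ and $\E[\zeta^2\mid X]\le\sigma^2$. Lemma~\ref{lem:spike} applies.
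\end{proof}

\subsection{Proof of Lemma \ref{lem:count}}\label{app:count}

\begin{proof}
Let $N(r)=\max_{f\in\cF}|S\cap\cF(f,r)|$. For $r<\delta$, separation gives $N(r)\le1$, so the claim holds.

Let $r\ge\delta$. Since $\delta>\eta^*$, we have $\cM(r)\le\cM(\delta)\le e^{n\delta^2}\le e^{n\delta r}$. The balls of radius $r/c\le r/2$ around a largest $(r/c)$-separated subset of $\cF(f,r)$ cover $\cF(f,r)$. Hence $N(r)\le e^{n\delta r}N(r/2)$. If the claim holds at $r/2$, this gives $N(r)\le e^{2n\delta r}$. Induction on the number of halvings needed to bring $r$ below $\delta$ finishes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lem:select}}

\begin{proof}
Let
\[
    W:=\max_j\Big\{\frac{an}{2}r_j^2-T(g_j,g_1)\Big\}.
\]
By the definition of $\hat f$ and antisymmetry,
\[
    T(\hat f,g_1)\le\max_jT(\hat f,g_j)\le\max_jT(g_1,g_j)=\max_j\{-T(g_j,g_1)\}\le W .
\]
Since $\hat f$ is one of the $g_j$, it follows that
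\[
    \frac{an}{2}\|\hat f-f^*\|^2\le W+T(\hat f,g_1)\le2W .
\]
Now bound the maximum in $e^W$ by a sum, and use $ar^2/2\ge4\delta r-8\delta^2/a$ and then \eqref{eq:rank}:
\[
    \E e^W\le e^{nb}\sum_je^{-anr_j^2/2}\le e^{n(b+8\delta^2/a)}\sum_je^{-4n\delta r_j}\le e^{n(b+8\delta^2/a)}\sum_j\frac1{j^2}.
\]
The last sum is less than $2$, which proves \eqref{eq:mgf}. By Jensen's inequality,
\[
    \E\|\hat f-f^*\|^2\le\frac4a\Big(b+\frac{8\delta^2}{a}+\frac{\log2}{n}\Big).
\]
If $\delta\le d/3$, then $n\delta^2\ge\log\cM(\delta)\ge\log2$ by Lemma~\ref{lem:star}, and \eqref{eq:risk} follows. If $\delta>d/3$, then \eqref{eq:risk} holds because the loss is at most $d^2<9\delta^2$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:clip}}

\begin{proof}
For every real $z$,
\begin{equation}\label{eq:scalar}
    e^{-[z]_1}\le1-z+z^2 .
\end{equation}
For $|z|\le1$ this follows from the exponential series. For $z>1$ the right side exceeds $1$, and for $z<-1$ it exceeds $3>e$.

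Write $u=f-f^*$ and $v=g-f^*$. For a clean observation, the loss difference is
\[
    \Delta:=(Y-f(X))^2-(Y-g(X))^2=u^2-v^2-2\xi(u-v).
\]
Since $\E[\xi\mid X]=0$, condition \eqref{eq:heavy} gives
\begin{equation}\label{eq:moments}
\begin{aligned}
    \E\Delta&=\|u\|^2-\|v\|^2,\\
    \E\Delta^2&=\E(u^2-v^2)^2+4\E\big[\xi^2(u-v)^2\big]\\
    &\le\|u\|_4^4+\|v\|_4^4+8\sigma^2\big(\|u\|^2+\|v\|^2\big)\le V\big(\|u\|^2+\|v\|^2\big).
\end{aligned}
\end{equation}
Applying \eqref{eq:scalar} with $z=\Delta/(2V)$, we get
\[
    \E\,e^{-[\Delta/(2V)]_1}\le1-\frac{\|u\|^2-\|v\|^2}{2V}+\frac{\|u\|^2+\|v\|^2}{4V}\le\exp\left\{\frac{3\|v\|^2-\|u\|^2}{4V}\right\}.
\]
Let $\tilde T$ be the statistic \eqref{eq:T} computed on the clean sample. Its terms are independent, so $\E e^{-\tilde T(f,g)}$ is at most the $n$th power of this bound. Every term lies in $[-1,1]$, so $T\ge\tilde T-2\epsilon n$ whatever the adversary does.
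\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}}\label{app:thm}

\begin{proof}
Since $r_1\le2\delta$, Lemma~\ref{lem:clip} verifies the hypothesis of Lemma~\ref{lem:select} with $a=1/(4V)$ and $b=2\epsilon+3\delta^2/V$. Then \eqref{eq:risk} reads
\[
    \E\|\hat f-f^*\|^2\le32V\epsilon+(57+16V+512V^2)\delta^2 .
\]
As $\delta=2\eta^*$ and the loss never exceeds $d^2$, the theorem follows. Lemmas~\ref{lem:fano} and~\ref{lem:lowheavy} give the matching lower bound in the corollary.
\end{proof}

\section{Proofs for Section \ref{sec:sg}}\label{app:sg}

\subsection{Proof of Lemma \ref{lem:lowsg}}

\begin{proof}
We may assume $\epsilon>0$. Put $\theta=1/(40(1+\Lsg))$ and $B=\theta\sigma\sqrt{\log(e/\epsilon)}$. By Lemma~\ref{lem:star}, choose $f_0,f_1\in\cF$ such that $h=f_1-f_0$ has $\|h\|=(\epsilon B/2)\wedge(d/3)$. Then $\E[|h|/B]\le\epsilon/2$. Let $R$ take the values $-\sigma,0,\sigma$ with probabilities $\frac14,\frac12,\frac14$. By Lemma~\ref{lem:spike}, it suffices to show that $R$ and $R+\zeta$ are admissible.

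Let $q\ge1$ be an integer. We have $\|R\|_q=2^{-1/q}\sigma\le\sigma\sqrt q/2$. With $x=\epsilon^{2/q}$,
\[
    \epsilon^{2/q}\log\frac e\epsilon=x+\frac q2\,x\log\frac1x\le x+\frac q2(1-x)\le q .
\]
Thus $B\epsilon^{1/q}\le\theta\sigma\sqrt q$, and in particular $\|h\|\le B\epsilon\le\theta\sigma$. A spike has probability at most $\epsilon$, so
\[
    \|\zeta\|_q\le\|h\|_q+B\epsilon^{1/q}\le(\Lsg+1)\theta\sigma\sqrt q=\sigma\sqrt q/40 .
\]
Hence each $\xi\in\{R,R+\zeta\}$ satisfies $\|\xi\|_q\le\frac{21}{40}\sigma\sqrt q$. The case $q=2$ gives $\|\xi\|_2\le\sigma$. Since $\E[R\zeta]=0$, we also have $\|\xi\|_2\ge\|R\|_2=\sigma/\sqrt2$. Therefore
\[
    \|\xi\|_q\le\tfrac{21\sqrt2}{40}\sqrt q\,\|\xi\|_2\le\tfrac34\sqrt q\,\|\xi\|_2\le L_\xi\sqrt q\,\|\xi\|_2 .
\]
Both noises are conditionally centered, so both belong to $\Psg$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:sign}}

\begin{proof}
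Let $\rho=\|f-g\|$, and let $Z=Z_{f,g}(X,Y)$ for a clean observation. For $h=f-g$, H\"older's inequality and \eqref{eq:sg} give $\|h\|^3\le\|h\|_1\|h\|_4^2\le4\Lsg^2\|h\|_1\|h\|^2$, so $\|h\|_1\ge\kappa\rho$. Writing $2Y-f-g=(g-f)+2(f^*-g)+2\xi$ and using $\E[\xi\mid X]=0$, we obtain
\[
    \E Z\ge\|f-g\|_1-2\|g-f^*\|_1\ge\kappa\rho-2\|g-f^*\| .
\]
Moreover, for all integers $q\ge1$,
\[
    \|Z\|_q\le2\|\xi\|_q+\|f-f^*\|_q+\|g-f^*\|_q\le K\sqrt q .
\]

Let $A=[Z]_\tau$. For $\epsilon>0$, the choice $q=\lceil\log(e/\epsilon)\rceil$ bounds the bias due to clipping:
\[
    \E|Z-A|\le\tau\,\E(|Z|/\tau)^q\le\tau e^{-q}\le\epsilon\tau .
\]
For $\epsilon=0$ there is no bias. Since $|A|\le|Z|$, the usual symmetrization with an independent copy $A'$ gives, for all real $s$,
\[
    \E e^{-s(A-\E A)}\le\E\cosh\big(s(A-A')\big)\le\sum_{k\ge0}\frac{(2Ks)^{2k}(2k)^k}{(2k)!}\le e^{8K^2s^2},
\]
where we used $(2k)!\ge k!\,k^k$.

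Take $s=\lambda\rho$, so that $8K^2s^2=\lambda\kappa\rho^2/2$. The adversary changes $T(f,g)$ by at most $2\epsilon n\tau s$. By independence of the clean pairs,
\[
    \frac1n\log\E e^{-T(f,g)}\le-s\,\E A+8K^2s^2+2\epsilon\tau s\le\lambda\Big(-\frac\kappa2\rho^2+\rho\big(2\|g-f^*\|+3\epsilon\tau\big)\Big).
\]
The inequality $\rho x\le\kappa\rho^2/4+x^2/\kappa$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sg}}

\begin{proof}
We have $r_1\le2\delta$ and $\|g_j-g_1\|^2\ge r_j^2/2-r_1^2$. So Lemma~\ref{lem:sign} verifies the hypothesis of Lemma~\ref{lem:select} with
\[
    a=\frac{\lambda\kappa}{8},\qquad b=\lambda\Big(\kappa\delta^2+\frac{(4\delta+3\epsilon\tau)^2}{\kappa}\Big).
\]
Since $(\epsilon\tau)^2\le2e^2K^2\epsilon^2\log(e/\epsilon)$, the upper bound follows from \eqref{eq:risk} and the trivial bound $d^2$. The lower bound follows from Lemmas~\ref{lem:fano} and~\ref{lem:lowsg}.
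\end{proof}

\end{document}
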